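\documentclass[12pt, oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{T}}
\newcommand{\dt}{\mathrm{d}_\tau}
\newcommand{\Mn}{\mathrm{M}_n}

\begin{document}

\title[Strict comparison from the marriage theorem]{Strict comparison in the uniform Roe algebra of an amenable group follows from the marriage theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Uniform Roe algebra, amenable group, strict comparison, marriage theorem}

\begin{abstract}
Let $\Gamma$ be a discrete amenable group. A short proof is given of the theorem of Elliott, Li, Niu, and Zhang that $l^\infty(\Gamma)\rtimes\Gamma$ has strict comparison of positive elements by traces. Apart from elementary properties of Cuntz subequivalence, it uses only the F{\o}lner condition and Hall's marriage theorem; no tiling theorem is needed. The result is obtained for every quotient of this algebra, including the crossed product of the universal minimal set, and $\Gamma$ need not be countable.
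\end{abstract}

\maketitle

\section{Introduction}

Uniform Roe algebras originate in Roe's index theory for open manifolds (\cite{Roe}). For a discrete group $\Gamma$, this algebra is the norm closure of the operators of finite propagation on $l^2(\Gamma)$, and it can be identified with $l^\infty(\Gamma)\rtimes_{\mathrm r}\Gamma$ (Proposition 5.1.3 of \cite{BO}). Elliott, Li, Niu, and Zhang proved that it has strict comparison when $\Gamma$ is countable and amenable, and that the same is true for the crossed product of the universal minimal set (Theorems 1.1 and 4.5 of \cite{ELNZ}). The purpose of this note is to give an elementary proof of their theorem, in the following slightly more general form:

\begin{thm}[Theorem \ref{main} and Corollary \ref{quotient}]\label{intro}
Let $\Gamma$ be a discrete amenable group, and let $B$ be $l^\infty(\Gamma)\rtimes\Gamma$ or any non-zero quotient of it, for instance $\mathrm C(M)\rtimes\Gamma$ with $M$ the universal minimal set. Then any positive elements $a,b\in B\otimes\mathcal K$ with
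$$\dt(a)<\dt(b),\quad \tau\in\tr(B),$$
satisfy $a\precsim b$.
\end{thm}

The proof in \cite{ELNZ} starts from the exact tilings of Downarowicz, Huczek, and Zhang (\cite{DHZ}), which rest on the quasitilings of Ornstein and Weiss (\cite{OW}). From these it derives a relative comparison property and a tracial approximation by homogeneous subalgebras, with an almost central cutting function. A small projection is then split off $b$, and the remainder $\tilde b$ is shown to be full. Finally, an argument of R{\o}rdam (\cite{Ror}) gives a relation $a\otimes 1_{N+1}\precsim \tilde b\otimes 1_N$, which is moved into a homogeneous subalgebra by a perturbation lemma of Niu (\cite{Niu}).

Here $a$ and $b$ are instead replaced by diagonal projections, \emph{each one separately}. No relation between them has to survive an approximation, so neither almost centrality nor fullness is needed. Nor are F{\o}lner tiles: it is enough that, after a set of small mean is removed, $\Gamma$ falls into separated pieces of bounded diameter. This can be arranged with a single F{\o}lner set (Lemma \ref{cut}). The compression of a finite propagation operator to these pieces is a direct sum of finite matrices, and diagonalizing them gives the required projection (Proposition \ref{diag}). Diagonal projections are compared by the marriage theorem (Lemma \ref{match}).

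Each ingredient has antecedents. Cutting by a diagonal projection with small complement, and then diagonalizing, is a method of Phillips (\cite{Phillips}), developed for almost finite groupoids by Suzuki (\cite{Suzuki}) and by Ara, B\"onicke, Bosa, and Li (\cite{ABBL}). The last paper proves strict comparison in the minimal case, and Proposition \ref{diag} should be compared with the lemmas on projections in its Section 2. The statement of Lemma \ref{cut} is a known form of hyperfiniteness (it follows from \cite{DHZ}; see also \cite{ET}), and the maximal family in its proof is a variant of the basic step of \cite{OW}, used once rather than iterated. The statement of Lemma \ref{match} is also known (cf.~Proposition 3.9 of \cite{ELNZ}, and \cite{GL} for general zero-dimensional actions), and matchings are a classical tool for such questions (\cite{CGH}, \cite{DHZ}). Separated pieces and matchings also appear together in the recent computation of the nuclear dimension of uniform Roe algebras (\cite{GLZZ}). What this note contributes is the short route from these ideas to Theorem \ref{intro}; no result of the papers named in this paragraph is assumed. The separate theorem of \cite{ELNZ} on the AH structure of $\mathrm C(M)\rtimes\Gamma$, which relies on classification theory, is not revisited.

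\section{Means, traces, and comparison}

\subsection{Means and traces}\label{setup}
Throughout, $\Gamma$ is a discrete amenable group. Thus, for each finite $K\subseteq\Gamma$ and each $\eta>0$, there is a non-empty finite set $F\subseteq\Gamma$ with $\abs{KF\setminus F}\leq\eta\abs F$. Let $A=l^\infty(\Gamma)\rtimes\Gamma$, realized on $l^2(\Gamma)$ as the C*-algebra generated by the multiplication operators and the left translations $u_s$, $s\in\Gamma$. (The inversion of $\Gamma$ identifies this with the algebra defined by right translations.) An invariant mean is a state $\mu$ of $l^\infty(\Gamma)$ which is invariant under left translations, and $\mu(S)$ stands for $\mu(\chi_S)$. Tracial states of $A$ restrict to invariant means. Conversely, an invariant mean composed with the canonical expectation $A\to l^\infty(\Gamma)$ is a tracial state.

Write $[n]=\{1,...,n\}$. The algebra $A\otimes\mathcal K$ acts on $l^2(\Gamma\times\mathbb N)$, and its corner $\Mn(A)$, with unit $1_n$, acts on $l^2(\Gamma\times[n])$. A bounded operator on the latter space has \emph{propagation in} a finite set $K\subseteq\Gamma$ if it maps $l^2(\{g\}\times[n])$ into $l^2(Kg\times[n])$ for all $g\in\Gamma$. These operators are exactly the sums $\sum_{s\in K}f_su_s$ with $f_s\in\Mn(l^\infty(\Gamma))$. So they belong to $\Mn(A)$ and, as $K$ varies, they are dense in it. A \emph{diagonal projection} is a projection $\chi_E$ with $E\subseteq\Gamma\times[n]$ for some $n$.

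\subsection{Cuntz subequivalence and rank functions}
Let $B$ be a unital C*-algebra and $\tr(B)$ its compact space of tracial states, each extended to $(B\otimes\mathcal K)^+$ with $\tau(1_n)=n$. For $a,b\in(B\otimes\mathcal K)^+$, the notation $a\precsim b$ means that $x_k^*bx_k\to a$ for some sequence $(x_k)$ in $B\otimes\mathcal K$. This relation is transitive, is compatible with direct sums, and holds if $a\leq b$. Two further standard facts are needed.

\begin{lem}[Section 2 of \cite{Ror}]\label{cuntz}
Let $a,b\in(B\otimes\mathcal K)^+$.
\begin{enumerate}
\item If $\norm{a-b}<\eps$, then $(a-\eps)_+\precsim b$.
\item If $(a-\eps)_+\precsim b$ for every $\eps>0$, then $a\precsim b$.
\end{enumerate}
\end{lem}

The rank $\dt(a)=\lim_{k\to\infty}\tau(a^{1/k})$ is monotone for $\precsim$, additive on direct sums, and equal to $\tau$ on projections. It is lower semicontinuous in $\tau$, and $\dt((a-\delta)_+)$ increases to $\dt(a)$ as $\delta$ decreases to $0$. The following familiar observation allows compactness of $\tr(B)$ to be used.

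\begin{lem}\label{rho}
For $a\in(B\otimes\mathcal K)^+$ and $\eps>0$, there is a continuous function $\rho:\tr(B)\to\mathbb R$ with
$$\dt((a-\eps)_+)\leq\rho(\tau)\leq\dt(a),\quad\tau\in\tr(B).$$
\end{lem}

\begin{proof}
Choose $n$ so that $a'=1_na1_n$ satisfies $\norm{a-a'}<\eps/2$. Then $a'\precsim a$, and $(a-\eps)_+\precsim(a'-\eps/2)_+$ by Lemma \ref{cuntz}(1). Take $\rho(\tau)=\tau(\varphi(a'))$, where $\varphi(t)=\min\{1,2t/\eps\}$.
\end{proof}

\section{Matchings, F{\o}lner sets, and diagonal projections}

\subsection{Comparison of diagonal projections}
The marriage theorem will be used in the following form (\cite{Hall}). Suppose that in a bipartite graph with vertex classes $E$ and $E'$, every vertex of $E$ has finitely many neighbours, and every finite set $W\subseteq E$ has at least $\abs W$ neighbours. Then there is an injection $E\to E'$ sending each vertex to one of its neighbours.

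\begin{lem}\label{match}
If $e,f$ are diagonal projections with $\tau(e)<\tau(f)$ for all $\tau\in\tr(A)$, then $e\precsim f$.
\end{lem}

\begin{proof}
Write $e=\chi_E$ and $f=\chi_{E'}$ with $E,E'\subseteq\Gamma\times[n]$, and let $k(g)$ and $k'(g)$ be the numbers of points of $E$ and $E'$ in $\{g\}\times[n]$. By hypothesis, $\mu(k)<\mu(k')$ for every invariant mean $\mu$. Hence there is a non-empty finite set $F\subseteq\Gamma$ such that
\begin{equation}\label{average}
\sum_{s\in F}k(sg)\leq\sum_{s\in F}k'(sg),\quad g\in\Gamma.
\end{equation}
Indeed, otherwise take a F{\o}lner net $(F_i)$ and, for each $i$, a point $g_i$ at which \eqref{average} fails for $F_i$. The uniform probability measures on the sets $F_ig_i$ then accumulate at an invariant mean $\mu$ with $\mu(k)\geq\mu(k')$.

Let $S\subseteq\Gamma$ be finite. For each $s\in F$, one has $S\subseteq sF^{-1}S\subseteq FF^{-1}S$. So, summing \eqref{average} over $g\in F^{-1}S$ and dividing by $\abs F$,
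$$\sum_{g\in S}k(g)\leq\sum_{g\in FF^{-1}S}k'(g).$$
This is the marriage condition for the graph which joins $(g,i)\in E$ to $(h,j)\in E'$ whenever $h\in FF^{-1}g$. The resulting injection $E\to E'$ defines a partial isometry $v$ with $v^*v=e$ and $vv^*\leq f$. It has propagation in $FF^{-1}$, and so $v\in\Mn(A)$.
\end{proof}

\subsection{Cutting the group into finite pieces}
Let $K=K^{-1}\subseteq\Gamma$ be finite. The \emph{$K$-components} of a set $Y\subseteq\Gamma$ are the connected components of the graph on $Y$ in which $g$ and $h$ are adjacent when $h\in Kg$.

\begin{lem}\label{cut}
For every $\eta>0$, there are a set $Y\subseteq\Gamma$ and a finite set $F\subseteq\Gamma$ such that
\begin{enumerate}
\item each $K$-component of $Y$ is contained in a right translate of $F$, and
\item $\mu(\Gamma\setminus Y)\leq2\eta$ for every invariant mean $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
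Choose a non-empty finite set $F$ whose boundary $\partial F:=KF\setminus F$ satisfies $\abs{\partial F}\leq\eta^2\abs F$. By Zorn's lemma, there is a maximal family $(S_c)_{c\in C}$ of mutually disjoint sets, indexed by a subset $C\subseteq\Gamma$, such that
$$S_c\subseteq Fc\quad\textrm{and}\quad\abs{S_c}\geq\eta\abs F,\quad c\in C.$$
Put
$$Y=FC\setminus(\partial F)C.$$
If $c\in C$, $g\in Y\cap Fc$, and $h\in Y\cap Kg$, then $h\in KFc\setminus(\partial F)c\subseteq Fc$. So the whole $K$-component of $g$ lies in $Fc$, which proves (1).

Let $\mu$ be an invariant mean. For $s\in F$, set $C_s=\{c\in C: sc\in S_c\}$. Each $c\in C$ belongs to exactly $\abs{S_c}$ of these sets. The translates $sC_s$, $s\in F$, are mutually disjoint, because the sets $S_c$ are. Therefore
$$\eta\abs F\,\mu(C)\leq\sum_{s\in F}\mu(C_s)=\sum_{s\in F}\mu(sC_s)\leq1,$$
and hence $\mu((\partial F)C)\leq\abs{\partial F}\,\mu(C)\leq\eta$.

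It remains to estimate $R:=\Gamma\setminus FC$. One has
$$\sum_{s\in F}\chi_{s^{-1}R}(g)=\abs{R\cap Fg}<\eta\abs F,\quad g\in\Gamma.$$
Indeed, $R\cap Fg$ is empty if $g\in C$; and if the inequality failed for some $g\notin C$, then $S_g:=R\cap Fg$ could be added to the family. Applying $\mu$ gives $\mu(R)\leq\eta$, and (2) follows.
\end{proof}

\subsection{Approximation by diagonal projections}

\begin{prop}\label{diag}
Let $a\in(A\otimes\mathcal K)^+$ and $\eps,\delta>0$. There are diagonal projections $e$ and $r$ such that
$$e\precsim a,\qquad(a-\eps)_+\precsim e\oplus r,\qquad\textrm{and}\qquad\tau(r)\leq\delta,\quad\tau\in\tr(A).$$
\end{prop}

\begin{proof}
Choose $n$ and a self-adjoint element $x\in\Mn(A)$, with propagation in a finite set $K=K^{-1}$, such that $\norm{a-x}<\eps/2$. Take $Y$ and $F$ from Lemma \ref{cut} with $\eta=\delta/(2n)$, and put
$$p=\chi_{Y\times[n]}\quad\textrm{and}\quad r=1_n-p.$$
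Then $\tau(r)\leq\delta$ for all $\tau\in\tr(A)$.

The operator $pxp$ is block diagonal with respect to the finite-dimensional spaces $l^2(T\times[n])$, where $T$ runs over the $K$-components of $Y$. Hence so is its spectral projection $q\leq p$ for the interval $(\eps/2,\infty)$. Diagonalizing $q$ in each block gives a block diagonal partial isometry $v$ such that $v^*v=q$ and $e:=vv^*$ is a diagonal projection. By Lemma \ref{cut}(1), $v$ has propagation in $FF^{-1}$. Thus $v$ and $q$ belong to $\Mn(A)$, and $q$ is Murray--von Neumann equivalent to $e$ there.

Since $qxq\geq(\eps/2)q$, one has $qaq\geq(\eps/2-\norm{a-x})q$, and so $q\precsim qaq\precsim a$. This proves $e\precsim a$.

Now consider the projection $z=1-q-r$ on $l^2(\Gamma\times\mathbb N)$. As $z1_n=p-q$, one has
$$zxz=(p-q)x(p-q)\leq\eps/2.$$
Since $zaz$ is positive, it follows that
$$\norm{a-a^{\frac12}(q+r)a^{\frac12}}=\norm{a^{\frac12}za^{\frac12}}=\norm{zaz}\leq\eps/2+\norm{a-x}<\eps.$$
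By Lemma \ref{cuntz}(1), $(a-\eps)_+\precsim a^{\frac12}(q+r)a^{\frac12}\precsim q+r$, and the projection $q+r$ is equivalent to $e\oplus r$.
\end{proof}

\section{Strict comparison}

\subsection{The uniform Roe algebra}

\begin{thm}\label{main}
Let $\Gamma$ be a discrete amenable group and $A=l^\infty(\Gamma)\rtimes\Gamma$. If $a,b\in(A\otimes\mathcal K)^+$ and $\dt(a)<\dt(b)$ for all $\tau\in\tr(A)$, then $a\precsim b$.
\end{thm}

\begin{proof}
Fix $\eps>0$, and let $\rho$ be the function given by Lemma \ref{rho} for $a$ and $\eps$. The open sets
$$\{\tau\in\tr(A):\rho(\tau)+2\delta<\dt((b-\delta)_+)\},\quad\delta>0,$$
increase as $\delta$ decreases, and they cover $\tr(A)$. By compactness, there is $\delta>0$ such that
$$\dt((a-\eps)_+)+2\delta<\dt((b-\delta)_+),\quad\tau\in\tr(A).$$
Proposition \ref{diag}, applied to $(a-\eps)_+$ and to $b$, gives diagonal projections $e,r,f,r'$ with
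$$e\precsim(a-\eps)_+,\qquad(a-2\eps)_+\precsim e\oplus r,\qquad f\precsim b,\qquad(b-\delta)_+\precsim f\oplus r',$$
and with $\tau(r),\tau(r')\leq\delta$ for all $\tau\in\tr(A)$. Then
$$\tau(e\oplus r)\leq\dt((a-\eps)_+)+\delta<\dt((b-\delta)_+)-\delta\leq\tau(f),\quad\tau\in\tr(A).$$
By Lemma \ref{match},
$$(a-2\eps)_+\precsim e\oplus r\precsim f\precsim b.$$
As this holds for every $\eps>0$, Lemma \ref{cuntz}(2) gives $a\precsim b$.
\end{proof}

\subsection{Quotients and the universal minimal set}
The universal minimal set $M$ can be realized as a closed invariant subset of $\beta\Gamma$ (\cite{Ellis}). Restriction of functions from $\beta\Gamma$ to $M$ then exhibits $\mathrm C(M)\rtimes\Gamma$ as a quotient of $A$. So the next statement completes the proof of Theorem \ref{intro}.

\begin{cor}\label{quotient}
Let $B=A/I$, where $I$ is a proper closed two-sided ideal of $A$. If $a,b\in(B\otimes\mathcal K)^+$ and $\mathrm d_\sigma(a)<\mathrm d_\sigma(b)$ for all $\sigma\in\tr(B)$, then $a\precsim b$.
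\end{cor}

\begin{proof}
Lift $a,b$ to positive elements $\tilde a,\tilde b\in A\otimes\mathcal K$. Fix $\eps>0$, and let $\rho$ be the function given by Lemma \ref{rho} for $\tilde a$ and $\eps$. The open sets
$$U_y=\{\tau\in\tr(A):\rho(\tau)<\dt(\tilde b)+\dt(y)\},\quad y\in(I\otimes\mathcal K)^+,$$
cover $\tr(A)$. Indeed, a trace which vanishes on $I$ comes from $B$, and so lies in $U_0$. Any other trace is non-zero on some $y\in I^+$, and so lies in $U_{y\otimes1_m}$ for large $m$. Let $y$ be the direct sum of the elements indexing a finite subcover. Then
$$\dt((\tilde a-\eps)_+)<\dt(\tilde b\oplus y),\quad\tau\in\tr(A),$$
and Theorem \ref{main} gives $(\tilde a-\eps)_+\precsim\tilde b\oplus y$. In the quotient this reads $(a-\eps)_+\precsim b$, and Lemma \ref{cuntz}(2) applies.
\end{proof}

\begin{rem}
The same argument recovers the auxiliary Proposition 4.4 of \cite{ELNZ}, and gives it in the stabilization without assuming minimality. There $\Gamma$ acts on a totally disconnected compact Hausdorff space $\Omega$ with the strong uniform Rokhlin property: for every finite $K$ and every $\eta>0$, there is a finite clopen partition
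$$\Omega=\bigsqcup_j\bigsqcup_{s\in F_j}sZ_j\quad\textrm{with}\quad\abs{KF_j\setminus F_j}\leq\eta\abs{F_j}.$$
The elements $u_s\chi_{Z_j}u_t^*$, $s,t\in F_j$, are matrix units for a finite-dimensional subalgebra $D\subseteq\mathrm C(\Omega)\rtimes\Gamma$. After subdividing the sets $Z_j$, one may assume that $D$ contains any prescribed finite set of locally constant functions. Only Lemma \ref{match} and Proposition \ref{diag} have to be checked, now for diagonal projections in $\Mn(\mathrm C(\Omega))$.

For Lemma \ref{match}, the proof of \eqref{average}, with invariant measures in place of means, gives that inequality at every point of $\Omega$ for all sufficiently invariant sets $F$. So $D$ can be chosen with $e,f\in\Mn(D)$ and with the rank of $e$ at most that of $f$ in each summand, whence $e\precsim f$.

For Proposition \ref{diag}, choose $x=\sum_{s\in K}f_su_s$ with locally constant coefficients, and choose $D$ for $K$ and $\eta=\delta/(n\abs K)$ so that these coefficients lie in $\Mn(D)$. Let $Y$ be the union of the levels $sZ_j$ with $Ks\subseteq F_j$, and let $p=\chi_Y\otimes1_n$. Then $\tau(1_n-p)\leq n\abs K\eta=\delta$ for every tracial state $\tau$, and $pxp\in\Mn(D)$. Thus $q$ lies in $\Mn(D)$ and is equivalent there to a diagonal projection. The last two paragraphs of that proof are unchanged.
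\end{rem}

\end{document}
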